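# A short proof that half-twists make flutes with long cuffs parabolic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hakobyan, Pandazis and Šarić proved that flute surfaces with half-twists can be parabolic although their cuffs grow arbitrarily fast. We give a short proof that uses only Fermi coordinates, the collar lemma and one explicit test function. It also gives their extensions to infinite genus and countably many ends. A separate argument shows that their adjustment of the cuff lengths cannot be avoided: the Kahn–Marković conjecture, as stated in their paper, is false.

## 1. Introduction

A Riemann surface is *parabolic* if it has no Green's function. For a complete hyperbolic surface this is equivalent to ergodicity of the geodesic flow.

A *tight flute* $X(\ell,t)$ is a union of hyperbolic pairs of pants $P_0,P_1,\dots$. Here $P_0$ has two cusps and a cuff $\alpha_1$, while $P_n$, for $n\ge1$, has one cusp and cuffs $\alpha_n,\alpha_{n+1}$. The length of $\alpha_n$ is $\ell_n$.

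The three *seams* of a pair of pants are the simple geodesics that join its cuffs and cusps in pairs and meet the cuffs orthogonally. Let $\eta_n$ be the seam from $\alpha_n$ to $\alpha_{n+1}$, and let $d_n$ be its length. Let $\eta_0$ be a seam of $P_0$ ending on $\alpha_1$. The *twist* $t_n$ is the signed distance along $\alpha_n$ between the feet of $\eta_{n-1}$ and $\eta_n$, divided by $\ell_n$.

If a union of pants is incomplete, one usually completes it by attaching half-planes [BŠ]. In that case neither the union nor its completion is parabolic, so we may work with the union itself.

The main theorem of [HPŠ] is the following.

**Theorem 1** ([HPŠ, Theorems 1.2 and 1.3]). *Let $(\ell_n)$ be positive and non-decreasing. Let $t_n\in\{0,\frac12\}$, with $t_n=\frac12$ infinitely often. Then there are non-decreasing sequences $\ell_n''\le\ell_n\le\ell_n'$, tending to infinity if $\ell_n$ does, such that $X(\ell',t)$ and $X(\ell'',t)$ are parabolic.*

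It follows from a criterion. Let $n_1<n_2<\cdots$ be the indices of the half-twists, and put
$$\sigma_0=0,\qquad \sigma_k=\ell_{n_k}-\sigma_{k-1}=\ell_{n_k}-\ell_{n_{k-1}}+\dots\pm\ell_{n_1}.$$

**Theorem 2.** *Let the twists be as in Theorem 1, and let $\ell_n>0$ be arbitrary. Then $X(\ell,t)$ is parabolic if*
$$\sum_k e^{-\sigma_k/2}=\infty. \tag{1}$$

### Previous work

- Basmajian, Hakobyan and Šarić [BHŠ] determined the type of zero-twist flutes, and of half-twist flutes with increasing concave lengths.
- Pandazis and Šarić [PŠ] showed that (1) characterizes parabolicity when all twists are $\frac12$ and the lengths increase.
- Theorem 2 for non-decreasing lengths is [HPŠ, Theorem 4.1].
- The later preprint [GL] characterizes all parabolic flutes with twists in $\{0,\frac12\}$. We have seen only its abstract and part of its introduction. We claim no novelty for the statement of Theorem 2 or for the remark at the end of Section 2.

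The proofs in [PŠ] and [HPŠ] lay half of the surface out in the disc and reduce the problem to showing that certain nested geodesics shrink to a point. We keep this idea, which comes from [PŠ].

The shrinking is the hard part, and a direct proof is described in [PŠ] as seeming "very prohibitive". Both papers instead insert auxiliary geodesics and compute shears, of four kinds in [HPŠ]. They then estimate a piecewise horocyclic path, treating even and odd indices separately, and apply a criterion of Šarić for such paths.

### What is new

1. **A direct proof of the shrinking** (Step 2 below). The Fermi coordinates of the seams fit together into one 1-Lipschitz height function. Its level curves are the paths used in [BHŠ] to prove incompleteness. The height is bounded on *every* path of finite length, so one inequality replaces the whole shear argument. No monotonicity or asymptotic estimates are needed. Section 2 is the entire proof of Theorems 1 and 2.
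2. **The extensions by the same proof** (Section 3). A short lemma on test functions replaces the argument with quadratic differentials that [HPŠ] uses for countably many ends.
3. **Sharpness** (Section 4). If $\ell_n=n^2$, no choice of twists gives a parabolic flute. To our knowledge this is new.

### Standard facts

Write $E(u)=\int|\nabla u|^2$ for the Dirichlet energy, which is conformally invariant. All test functions are locally Lipschitz.

**(A) Capacity** [G, Theorem 5.1]. A surface is parabolic if and only if, for every compact set $K$, there are compactly supported functions of arbitrarily small energy that equal $1$ on $K$.

**(B) Collar lemma** [B, §§3.1, 4.1, 4.4]. In a pair of pants, the neighbourhood of a cuff of length $\ell$ with width $\operatorname{arsinh}(1/\sinh(\ell/2))$ is an annulus, and these annuli are disjoint. In particular,
$$d_n\ \ge\ \operatorname{arsinh}\frac1{\sinh(\ell_n/2)}=2\operatorname{artanh}e^{-\ell_n/2}\ \ge\ 2e^{-\ell_n/2}. \tag{2}$$

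**(C) Fermi coordinates** [B, §1.1]. Suppose two hyperbolic lines have a common perpendicular $\eta$ of length $d$. The strip between them is $[0,d]\times\mathbb R$ with metric $ds^2=\cosh^2y\,dx^2+dy^2$, where $\eta=\{y=0\}$.

## 2. Proof of Theorems 1 and 2

Call an end of a Riemann surface *thin* if some function of finite energy on the surface tends to $+\infty$ at that end. A cusp is thin: in a punctured-disc coordinate $w$, take $\log\log(1/|w|)$ for $|w|<1/e$, and $0$ elsewhere.

**Lemma.** *A surface with countably many ends, all of them thin, is parabolic.*

*Proof.* Fix a compact set $K$ and $\varepsilon>0$. Let $u_j$ be the function for the $j$-th end. For a large constant $c_j$, the function $f_j=\min(1,(u_j-c_j)^+)$ vanishes on $K$ and has energy less than $2^{-j}\varepsilon$. It equals $1$ on a neighbourhood of the $j$-th end. Finitely many of these neighbourhoods cover the compact space of ends. So for some $J$, the function $1-\max_{j\le J}f_j$ has compact support, equals $1$ on $K$, and has energy less than $\varepsilon$. Apply (A). ∎

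### Proof of Theorem 2

By the Lemma, it suffices to show that the non-isolated end of $X=X(\ell,t)$ is thin.

**Step 1. Fold $X$ into the disc.** The seams cut $P_n$ into two copies of a convex polygon $Q_n$, and they bisect each cuff. For $n\ge1$, the polygon $Q_n$ has consecutive sides $a_n,\eta_n,a_{n+1}$ meeting at right angles, where $a_n$ is half of $\alpha_n$. Since the twists are $0$ or $\frac12$, the half-cuffs of adjacent pants match. Hence $X$ is the double of the chain $Q_0\cup Q_1\cup\cdots$.

Lay this chain out in the Poincaré disc $\mathbb D$, and let $g_n$ be the line containing $a_n$. The lines $g_n$ and $g_{n+1}$ have the common perpendicular $\eta_n$, so they bound a strip $S_n\supset Q_n$. Consecutive strips lie on opposite sides of their common line. Thus the polygons do not overlap, and the closed half-planes $H_n\supset S_n$ bounded by $g_n$ decrease with $n$. Let $\phi:X\to\mathbb D$ be the map that sends both halves of each $P_n$ isometrically onto $Q_n$.

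**Step 2. The half-planes $H_n$ have empty intersection.** Use the coordinates (C) on each $S_n$, with signs chosen so that the $y$-coordinates of adjacent strips increase in the same direction along their common line. Both measure arclength on that line, so they differ there by a constant. Hence there are constants $h_n$ such that the *height*, defined by $h=y+h_n$ on $S_n$, is continuous on $\bigcup S_n$. The seam $\eta_n$ lies at height $h_n$, and
$$ds^2=\cosh^2(h-h_n)\,dx^2+dh^2\qquad\text{on }S_n. \tag{3}$$

Each $\eta_n$ joins either the lower ends of $a_n$ and $a_{n+1}$ or their upper ends. The seams $\eta_{n-1}$ and $\eta_n$ meet the same end of $a_n$ if $t_n=0$, and opposite ends if $t_n=\frac12$. So $h_n$ changes only at half-twists, where it jumps alternately up and down by $\ell_n/2$. After replacing $h$ by $\pm h+\text{const}$, we have
$$2h_{n_k}=\ell_{n_1}-\ell_{n_2}+\dots\pm\ell_{n_k}=\pm\sigma_k. \tag{4}$$

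Suppose some point lies in every $H_n$. A geodesic segment $c$ from $g_1$ to that point crosses $S_1,S_2,\dots$ in turn. Since $c$ has finite length and $|dh|\le ds$, there is a constant $C$ with $|h|\le C$ on every $c\cap S_n$. For $n=n_k$, formulas (3), (2) and (4) give
$$\operatorname{length}(c\cap S_n)\ \ge\ \tfrac12\,d_n\,e^{|h_n|-C}\ \ge\ e^{-C}e^{(\sigma_k-\ell_{n_k})/2}\ =\ e^{-C}e^{-\sigma_{k-1}/2}.$$
By (1), $c$ has infinite length, a contradiction.

**Step 3. The test function.** The ideal boundaries of the $H_n$ are nested closed arcs. They have exactly one common point $\xi$, since a line joining two common points would lie in every $H_n$. So $H_n$ shrinks to $\xi$ in the Euclidean metric. On $\mathbb D$ put
$$v(z)=\log\log\frac6{|z-\xi|},\qquad\text{so that}\qquad E(v)\le2\pi\int_0^2\frac{dr}{r\log^2(6/r)}<\infty .$$
Then $u=v\circ\phi$ has energy at most $2E(v)$. On $P_n\cup P_{n+1}\cup\cdots$ we have $u\ge\inf_{H_n}v$, which tends to infinity with $n$. So the end is thin. ∎

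### Proof of Theorem 1

On each block $n_{2k-1}\le n\le n_{2k}$, put $\ell'_n=\ell_{n_{2k}}$ and $\ell''_n=\ell_{n_{2k-1}}$. Elsewhere put $\ell_n'=\ell_n''=\ell_n$. Both sequences are non-decreasing, satisfy $\ell_n''\le\ell_n\le\ell_n'$, and tend to infinity if $\ell_n$ does. For both, $\sigma_{2k}=0$ for every $k$, so Theorem 2 applies. ∎

**Remark.** The proof shows that a flute with twists in $\{0,\frac12\}$ is parabolic whenever $\sum d_n\cosh h_n=\infty$. This condition is also necessary. By (3), the sum is the length of the level curve $h=0$. If it is finite, then the lifts $g_n$ of the cuffs all meet one compact set, so $X$ is incomplete.

## 3. Infinite genus and countably many ends

Let $X$ be any surface without boundary glued from hyperbolic pairs of pants.

A *chain* is a sequence $P_1,P_2,\dots$ of these pants in which $P_n$ is bounded by separating cuffs $\alpha_n,\alpha_{n+1}$ and by a cusp or separating cuff $\beta_n$. Let $U_n$ be the component of $X\setminus\alpha_n$ containing $\alpha_{n+1}$. The sets $U_n$ define an end, and we say that the chain *leads to* it.

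A *symmetric tree* is a union of pants glued in the pattern of a tree, with twist $0$ or $\frac12$ at every interior cuff.

**Theorem 3.** *Let $X$ have countably many ends. Suppose that for each end other than a cusp:*

1. *some chain leads to it, has twists as in Theorem 1, and satisfies (1);*
2. *this chain lies in a symmetric tree $Y$ whose boundary cuffs each separate $X$ and have bounded lengths.*

*Then $X$ is parabolic.*

If $\sup_n\ell(\beta_n)<\infty$, as assumed in [HPŠ, §5], one can take $Y$ to be the chain itself.

*Proof.* We show that each such end is thin. As in Step 1, $Y$ consists of two copies of a tree of right-angled hexagons, in which a cusp counts as a degenerate side. Lay this tree out in $\mathbb D$.

The cuff sides of a hexagon cut off disjoint half-planes. By induction, all hexagons beyond a cuff side lie in the half-plane that it cuts off. So the hexagons do not overlap, and the folding map satisfies $\phi(Y\cap U_n)\subset H_n$. Steps 2 and 3 make no use of $\beta_n$. They give a function $u$ of finite energy on $Y$ with $\inf_{Y\cap U_n}u\to\infty$.

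It remains to extend $u$ across each boundary cuff $\beta$ of $Y$. By (B), these cuffs have disjoint neighbourhoods conformal to $S^1\times[-m,m]$, where $m>0$ depends only on the bound for their lengths. In coordinates $(\theta,r)$, let $A=\{r\le0\}$ be the half inside $Y$, and let $\bar u$ be the mean of $u$ on $A$. Set
$$u(\theta,r)=\bar u+(1-r/m)\bigl(u(\theta,-r)-\bar u\bigr),\qquad 0\le r\le m,$$
and set $u=\bar u$ on the rest of the component of $X\setminus Y$ behind $\beta$.

By the Poincaré inequality on the flat cylinder $A$, the added energy is at most
$$2\int_A|\nabla u|^2+\frac2{m^2}\int_A|u-\bar u|^2\ \le\ C(m)\int_A|\nabla u|^2 .$$
The sets $A$ are disjoint, so the total energy is finite. The new values are at least $\min_Au$, so $\inf_{U_n}u\to\infty$. Thus the end is thin, and the Lemma applies. ∎

We now recover the other two existence theorems of [HPŠ].

**Loch Ness monsters** ([HPŠ, Theorem 1.4]). Suppose $X$ has one end, with a chain leading to it that has all twists $\frac12$ and bounded $\ell(\beta_n)$. Then any prescribed lengths $\ell_n$ can be made to give a parabolic surface by increasing them only on a prescribed infinite set $I$ of indices.

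Indeed, pass to an infinite subset of $I$ with no two consecutive elements. For its elements $n$ in increasing order, raise $\ell_n$ until
$$\sigma_{n+1}=\ell_{n+1}-\ell_n+\sigma_{n-1}\le0 .$$
Then (1) holds and Theorem 3 applies. To keep a non-decreasing sequence non-decreasing, use the blocks from the proof of Theorem 1 instead.

**Countably many ends** ([HPŠ, Theorem 1.6]). In that theorem, a topological surface with countably many ends is cut by a locally finite family of separating curves into pieces of finite type. For each end $e_j$ other than a puncture, the family contains curves $\alpha_{j,1},\alpha_{j,2},\dots$ that converge to $e_j$ and separate it from a base point. Consecutive curves $\alpha_{j,n},\alpha_{j,n+1}$ border a common piece, a different one for each $(j,n)$. The assertion is that, for any numbers $b_{j,n}$, some parabolic structure has $\ell(\alpha_{j,n})\ge b_{j,n}$.

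To prove it, cut the handles (one-holed tori) off every piece. Divide what remains into pants so that $\alpha_{j,n}$ and $\alpha_{j,n+1}$ bound a common pair. These pants form a tree $Y$. Give the curves $\alpha_{j,n}$ half-twists and lengths at least $b_{j,n}$. Then raise these lengths as above, using only indices $n\ge2$, so that (1) holds for every $j$. Give all other cuffs length $1$ and twist $0$.

At most one of the curves $\alpha_{j,n}$ bounds a handle, since that handle must contain the base point. So the boundary cuffs of $Y$ have bounded lengths, and Theorem 3 applies.

## 4. The lengths must be allowed to change

Kahn and Marković conjectured that for every non-decreasing sequence $(\ell_n)$, some choice of twists makes $X(\ell,t)$ parabolic [HPŠ, Conjecture 1.1]. The next theorem disproves this, and with it the stronger Conjecture 1.8 of [HPŠ]. It is not used above.

**Theorem 4.** *If $\sum_n e^{-(\ell_{n+1}-\ell_n)/2}<\infty$, for example if $\ell_n=n^2$, then $X(\ell,t)$ is not parabolic for any real twists $t_n$.*

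*Proof.* Suppose $X$ is parabolic. Then it is complete, and almost every geodesic is recurrent by the Hopf–Tsuji–Sullivan theorem [N]. We consider only indices large enough that $\ell_{n+1}>\ell_n$ from then on.

Let $V_n$ be the set of unit vectors based on $\alpha_n$ and pointing into $P_n$. Give it the Liouville cross-section measure $d\mu=\sin\theta\,d\theta\,ds$, where $\theta$ is the angle with $\alpha_n$. Thus $\mu(V_n)=2\ell_n$.

Let $B_n\subset V_n$ consist of the vectors whose geodesics stay in $P_n$ forever or first leave it through $\alpha_n$. Whatever the twists are, the geodesic flow defines injective measure-preserving maps
$$T_n:V_n\setminus B_n\to V_{n+1}.$$

We claim that $\sum\mu(B_n)<\infty$. Place the pentagon $Q_n$ in $\mathbb D$, with $g_n\supset a_n$ as before. Let $\lambda$ be the line containing the side that runs from $a_{n+1}$ to the ideal vertex. By (2),
$$\sinh d_n\,\sinh\frac{\ell_{n+1}}2\ \ge\ \frac{\sinh(\ell_{n+1}/2)}{\sinh(\ell_n/2)}\ \ge\ e^{(\ell_{n+1}-\ell_n)/2}>1 .$$
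By the formula for right-angled pentagons [B, §2.3], the left side equals $\cosh\delta_n$, where $\delta_n$ is the distance between $g_n$ and $\lambda$. Hence $\sum1/\sinh\delta_n<\infty$.

Unfold $P_n$ along $g_n$ by repeatedly reflecting $Q_n$ in the sides perpendicular to $g_n$. This gives a periodic row of pentagons, two per period. A ray leaving $g_n$ transversally has bounded projection to $g_n$, so it meets only finitely many of them. Apart from a null set of rays that end at ideal vertices, it leaves the row through a copy of $a_{n+1}$ or a copy of $\lambda$. In the first case its initial vector is not in $B_n$. So almost every vector in $B_n$ has a lift whose ray hits one of two fixed copies of $\lambda$.

Consider the point of $g_n$ at signed distance $s$ from the common perpendicular of $g_n$ and $\lambda$. Its distance $r$ from $\lambda$ satisfies $\sinh r=\sinh\delta_n\cosh s$ [B, §2.3]. From this point, $\lambda$ subtends the angle $2\arctan(1/\sinh r)\le 2/\sinh r$. Therefore
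$$\mu(B_n)\ \le\ 2\int_{-\infty}^\infty\frac{2\,ds}{\sinh\delta_n\cosh s}=\frac{4\pi}{\sinh\delta_n},$$
which proves the claim.

Choose $N$ with $\sum_{n\ge N}\mu(B_n)<2\ell_N$. The vectors of $V_N$ that the successive maps $T_N,T_{N+1},\dots$ carry into $B_n$ have measure at most $\mu(B_n)$. So a subset of $V_N$ of positive measure never arrives in any $B_n$. Its geodesics pass through $P_N,P_{N+1},\dots$ in turn and never return. They sweep out a set of positive Liouville measure, contradicting recurrence. ∎
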